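\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[square,authoryear]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\dA}{\mathbf{d}^{\mathcal{A}}}
\newcommand{\cdA}{\delta^{\mathcal{A}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Aut}{\mathcal{A}ut}
\newcommand{\Conn}{\mathcal{C}onn}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title{Lagrangian and Hamiltonian formulations of Euler-Yang-Mills fluids
without reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{AMS Classification:} 37K65, 53C80, 70S15, 76W05

\noindent\textbf{Keywords:} Euler-Yang-Mills equations, Hamilton's principle,
structure equation, Bianchi identity, Kaluza-Klein metric

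\begin{abstract}
Gay-Balmaz and Ratiu showed that the Euler-Yang-Mills equations are equivalent
to Hamilton's principle for a Kaluza-Klein Lagrangian on the automorphism group
of a principal bundle. A short proof of this theorem is given, for an arbitrary
bundle and without reduction theory. The potentials and their variations are
assembled into one connection, whose structure equation gives the variation of
the coupling term and whose Bianchi identity gives that of the field term. The
incompressible case, the Hamiltonian formulation, and the circulation theorem
follow from the same formulas.
\end{abstract}

\section{Introduction}

An \textbf{ideal compressible adiabatic fluid} on a Riemannian manifold $(M,g)$,
with velocity $v$, mass density $\rho$, specific entropy $s$, and pressure $p$,
obeys
\[
\partial_tv+\nabla_vv=-\frac1\rho\grad p,\qquad
\partial_t\rho+\dv(\rho v)=0,\qquad \partial_ts+\dd s(v)=0.
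\]
Since the work of \citet{Ar} on the incompressible case, such equations have
been studied by viewing the motion as a curve of diffeomorphisms and dividing
out the relabeling symmetry. For the system above this is done in \citet{MRW} on
the Hamiltonian side and in \citet{HMR} on the Lagrangian side.

Suppose now that the fluid has a gauge-charge density $Q$ and interacts with a
Yang-Mills field on a principal bundle $P\to M$. The field has potentials
$(\A_0,\A)$, electric part $E$, and magnetic part $B$. The motion is then
governed by the \textbf{Euler-Yang-Mills equations} (see \citet{GHK})
\begin{subequations}\label{EYM}
\begin{align}
&\partial_tv+\nabla_vv=\frac1\rho\,\gamma\big(Q,E(\cdot)+B(\cdot,v)\big)^\sharp
-\frac1\rho\grad p,\label{momentum}\\
&\partial_t\rho+\dv(\rho v)=0,\qquad \partial_ts+\dd s(v)=0,\label{transport}\\
&\partial_tQ+[\A_0,Q]+\nabla^\A_vQ+Q\dv v=0,\label{charge}\\
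&\partial_tE+[\A_0,E]=\cdA B-Q\otimes v^\flat,\label{Ampere}\\
&\cdA E=-Q,\label{Gauss}\\
&\partial_tB+[\A_0,B]=-\dA E,\qquad \dA B=0.\label{homogeneous}
\end{align}
\end{subequations}
The main theorem of \citet[Theorem 5.4]{GBR} states that \eqref{EYM} is
equivalent to the Euler-Lagrange equations of a Kaluza-Klein Lagrangian in which
the fluid configuration is an automorphism of $P$. Their proof applies the
Euler-Poincar\'e theorem for semidirect products, splits the Lie bracket of
invariant vector fields on $P$ into horizontal and vertical parts, computes the
dual of this bracket, and adds the contribution of the advected quantities. The
Lorentz force appears after further cancellations, and the field equations
require a separate computation.

The purpose of this note is to prove the same theorem with none of this
machinery. We regard the time $t$ and the variation parameter $\ep$ as two more
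coordinates on the base, so that a whole family of potentials becomes a single
connection $\A+\A_0\,dt$. Two standard facts about this connection contain all
the gauge theory that is needed. Its \textbf{Bianchi identity} has four
components, namely the two equations \eqref{homogeneous} and the variations of
$E$ and $B$. Its \textbf{structure equation}, restricted to the surface swept
out by a varied trajectory, gives the Lorentz force, the charge equation, and
the sources in \eqref{Ampere} and \eqref{Gauss}. The only commutator term in
this restriction drops out because $\gamma(q,[\zeta,q])=0$. The resulting
identities are pointwise, so the topology of $P$ plays no role.

The ingredients have a long history. The motion of one Yang-Mills particle and
the conservation of its charge go back to \citet{Ke} and \citet{Wo}; see
\citet{BMSS} for variational principles. For a fixed connection, identity
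\eqref{structure} below is a form of the covariant variation formula of
\citet{CMR}. Varying trajectories and potentials together is the method of
\citet{Low} for plasmas, and a material Hamilton principle is also the starting
point of \citet{GB} for relativistic electromagnetic continua. The space-time
connection is standard and appears in \citet[\S3.3]{GBR} for the vacuum
equations, while merging a family of connections into one is familiar from
Chern-Weil theory. Among other treatments of gauge-charged fluids, \citet{Vi},
\citet{Mo}, and \citet{GBTV} derive Euler-Poincar\'e equations on automorphism
groups with the connection held fixed. The last of these also obtains
conservation of the material charge from a momentum map. \citet{BJLNP} allow a
dynamical field but work in local coordinates with a different, first order
action. What is offered here is the proof, for the Lagrangian of \citet{GBR} and
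the fully coupled system; the statements are theirs.

Notation is fixed in \S\ref{notation}. The two identities are derived in
\S\ref{identities} and the main theorem in \S\ref{Lagrangian}. The last two
sections deduce the Hamiltonian formulation and the circulation theorem.

\section{Connections and automorphisms}\label{notation}

All objects are smooth. The manifold $(M,g)$ is compact, oriented, and without
boundary, with volume form $\mu$ and Levi-Civita connection $\nabla$. We fix a
right principal $G$-bundle $\pi:P\to M$ and a nondegenerate $\Ad$-invariant
symmetric bilinear form $\gamma$ on the Lie algebra $\mathfrak g$. We do not
require $G$ to be compact or $\gamma$ to be definite.

\subsection{Forms and connections}

We identify $\Omega^k:=\Omega^k(M,\Ad P)$ with the space of equivariant
$\mathfrak g$-valued $k$-forms on $P$ that vanish when an argument is vertical,
and we use one letter for both versions of a form. Likewise, functions on $M$
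are identified with invariant functions on $P$. The metrics $g$ and $\gamma$
give a nondegenerate pairing
$\langle\alpha,\beta\rangle=\int_M(g\gamma)(\alpha,\beta)\mu$ on $\Omega^k$.

The principal connections form an affine space $\Conn(P)$ modeled on $\Omega^1$.
The covariant differential of $\A\in\Conn(P)$ acts on $\Omega^k$ by
$\dA\alpha=\dd\alpha+[\A\wedge\alpha]$. Its formal adjoint is $\cdA$, and
$\nabla^\A_vf:=\dA f(v)$ for $f\in\Omega^0$. On any principal bundle, the
curvature $B$ of a connection $\A$ lies in $\Omega^2$ and satisfies the
\textbf{structure equation} and the \textbf{Bianchi identity}
\[
B(X,Y)=\dd\A(X,Y)+[\A(X),\A(Y)],\qquad \dA B=0;
\]
see \citet{Bl} or \citet[Chapter II]{KN}.

\subsection{Automorphisms}\label{automorphisms}

Let $\Aut(P)$ be the group of equivariant diffeomorphisms of $P$. An
automorphism $\psi$ covers a diffeomorphism $\eta$ of $M$, whose Jacobian for
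the Riemannian measure is written $J\eta$. An invariant vector field $W$ on $P$
covers a vector field $[W]$ on $M$. Given a connection $\A$, the two components
$[W]$ and $\A(W)\in\Omega^0$ determine $W$ and can be prescribed arbitrarily.

Such a field $W$ is complete. Indeed, some compact subset of $P$ meets every
fiber, and invariance extends a uniform existence time from this subset to all
of $P$. Its flow $\exp(\ep W)$ consists of automorphisms.

\section{Identities for the fields and the particles}\label{identities}

Let $\A\in\Conn(P)$ and $\A_0\in\Omega^0$ depend on $(t,\ep)$ in a rectangle
$R$. A dot stands for $\partial_t$ and a prime for $\partial_\ep$. Let $B$ be
the curvature of $\A$, and put
\[
E:=-\dot\A+\dA\A_0,\qquad D_t:=\partial_t+[\A_0,\cdot\,].
\]
The form $\mathcal C:=\A+\A_0\,dt$ is a connection on $R\times P\to R\times M$.
By the structure equation, its curvature is
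\begin{equation}\label{F}
\mathcal F=B+E\wedge dt+d\ep\wedge(\A'+\A_0'\,dt).
\end{equation}

\subsection{The fields}

\begin{lemma}\label{fields}
Equations \eqref{homogeneous} hold identically, and
\[
\tfrac12\big(\langle E,E\rangle-\langle B,B\rangle\big)'
=-\partial_t\langle E,\A'\rangle+\langle D_tE-\cdA B,\A'\rangle
+\langle\cdA E,\A_0'\rangle .
\]
\end{lemma}
\textbf{Proof.} The covariant differential of $\mathcal C$ is
$\dA+dt\wedge D_t+d\ep\wedge\partial_\ep$. Applied to \eqref{F}, it gives the
Bianchi identity in the form
\begin{align*}
0={}&\dA B+dt\wedge(D_tB+\dA E)+d\ep\wedge(B'-\dA\A')\\
&-d\ep\wedge dt\wedge(E'+D_t\A'-\dA\A_0').
\end{align*}
The four components vanish separately. The first two are \eqref{homogeneous}.
The other two show that the derivative to be computed equals
$\langle E,\dA\A_0'-D_t\A'\rangle-\langle B,\dA\A'\rangle$. Now use the
definition of $\cdA$ and the rule
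$\partial_t\langle E,\A'\rangle=\langle D_tE,\A'\rangle+\langle E,D_t\A'\rangle$,
which holds by invariance of $\gamma$.$\qquad\blacksquare$

\subsection{The particles}

For a family of trajectories $c:R\to P$, set
\[
x:=\pi\circ c,\qquad q:=\A(\dot c)+\A_0(c),\qquad \zeta:=\A(c').
\]
We call $q$ the \textbf{specific charge}. The particle Lagrangian per unit mass
is
\[
\ell:=\tfrac12g(\dot x,\dot x)+\tfrac12\gamma(q,q).
\]

\begin{lemma}\label{particles}
With $\theta:=g(\dot x,x')+\gamma(q,\zeta)$, we have
\[
\ell'=\dot\theta-g(\nabla_t\dot x,x')-\gamma(\dot q,\zeta)
+\gamma\big(q,\,E(c')+B(c',\dot c)+\A'(\dot c)+\A_0'(c)\big).
\]
\end{lemma}
\textbf{Proof.} The map $(t,\ep)\mapsto(t,\ep,c(t,\ep))$ pulls $\mathcal C$ back
to $q\,dt+\zeta\,d\ep$. Evaluate the pulled back structure equation on
$(\partial_\ep,\partial_t)$. By \eqref{F}, the result is
\begin{equation}\label{structure}
q'-\dot\zeta+[\zeta,q]=E(c')+B(c',\dot c)+\A'(\dot c)+\A_0'(c).
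\end{equation}
Since $\nabla$ is torsion free, $\ell'=g(\dot x,\nabla_tx')+\gamma(q,q')$.
Substitute $q'$ from \eqref{structure}. The commutator contributes
$\gamma(q,[\zeta,q])=0$, by invariance of $\gamma$, and
$g(\dot x,\nabla_tx')+\gamma(q,\dot\zeta)
=\dot\theta-g(\nabla_t\dot x,x')-\gamma(\dot q,\zeta)$.$\qquad\blacksquare$

\section{Lagrangian formulation}\label{Lagrangian}

\subsection{The Lagrangian and the Eulerian variables}

Fix functions $\rho_0>0$ and $s_0$ on $M$ and a specific internal energy
$e(\rho,s)$. Let $(\psi,\A_0,\A)$ be a curve in
$\Aut(P)\times\Omega^0\times\Conn(P)$, defined for $0\le t\le t_1$, and let
$\psi$ cover $\eta$. Each $z\in P$ has a trajectory $c=\psi_t(z)$. Its charge
$q$ is equivariant in $z$, so its Lagrangian $\ell$ depends only on $\pi(z)$.
The Lagrangian of \citet{GBR} is
\begin{equation}\label{L}
L=\int_M\rho_0\,\ell\,\mu-\int_M\rho_0\,e\Big(\frac{\rho_0}{J\eta},s_0\Big)\mu
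+\frac12\langle E,E\rangle-\frac12\langle B,B\rangle .
\end{equation}
As usual, the curve solves the Euler-Lagrange equations when $\int_0^{t_1}L\,dt$
is stationary under all variations with fixed endpoints.

The \textbf{Eulerian variables} are defined by
\begin{gather}
\rho\circ\eta=\frac{\rho_0}{J\eta},\qquad s\circ\eta=s_0,\qquad
p=\rho^2\frac{\partial e}{\partial\rho}(\rho,s),\label{advected}\\
U=\dot\psi\circ\psi^{-1},\qquad v=[U],\qquad Q=\rho\,(\A(U)+\A_0).\label{Eulerian}
\end{gather}
Because $\partial_tJ\eta=J\eta\,(\dv v)\circ\eta$, equations \eqref{transport}
say exactly that $J\eta\,(\rho\circ\eta)$ and $s\circ\eta$ do not depend on $t$.
They therefore hold along every curve. If $\eta$ starts at the identity, then
$\rho$ and $s$ are their unique solutions with initial values $\rho_0$ and
$s_0$.

We pass from material to Eulerian variables by three rules:
\begin{gather}
\int_M\rho_0\,(f\circ\eta)\,\mu=\int_M\rho f\mu,\qquad
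\nabla_t\dot\eta=(\partial_tv+\nabla_vv)\circ\eta,\label{rules}\\
\rho\;\dot q\circ\psi^{-1}=D_tQ+\nabla^\A_vQ+Q\dv v.\label{qdot}
\end{gather}
The first two are the change of variables formula and the chain rule. For the
third, put $S:=Q/\rho$, so that $q=S\circ\psi$ and $\A(U)=S-\A_0$. Then
\[
\dot q\circ\psi^{-1}=\partial_tS+\dd S(U)
=\partial_tS+\nabla^\A_vS-[\A(U),S]=D_tS+\nabla^\A_vS .
\]
Multiplying by $\rho$ and using the continuity equation gives \eqref{qdot}.

\subsection{The first variation}

Let the curve depend on $\ep$, with no condition at the endpoints, and put
\[
W:=\psi'\circ\psi^{-1},\qquad w:=[W],\qquad \xi:=\A(W).
\]
Along the trajectories we have $x'=w\circ\eta$ and $\zeta=\xi\circ\psi$. From
$(J\eta)'=J\eta\,(\dv w)\circ\eta$ and the divergence theorem, we get
\[
\Big(\int_M\rho_0\,e\Big(\frac{\rho_0}{J\eta},s_0\Big)\mu\Big)'
=-\int_Mp\,(\dv w)\,\mu=\int_Mg(\grad p,w)\,\mu .
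\]
This is the derivative of the second integral in \eqref{L}. For the first
integral, we integrate Lemma \ref{particles} against $\rho_0\mu$ and apply
\eqref{rules} and \eqref{qdot}. The field terms are given by Lemma \ref{fields}.
The sum is
\begin{equation}\label{variation}
\begin{aligned}
L'=\dot\Theta
&-\int_Mg\Big(\rho(\partial_tv+\nabla_vv)+\grad p
-\gamma\big(Q,E(\cdot)+B(\cdot,v)\big)^\sharp,\;w\Big)\mu\\
&-\big\langle D_tQ+\nabla^\A_vQ+Q\dv v,\;\xi\big\rangle\\
&+\big\langle D_tE-\cdA B+Q\otimes v^\flat,\;\A'\big\rangle
+\big\langle\cdA E+Q,\;\A_0'\big\rangle,
\end{aligned}
\end{equation}
where
\begin{equation}\label{Theta}
\Theta:=\int_M\rho\,g(v,w)\,\mu+\langle Q,\xi\rangle-\langle E,\A'\rangle .
\end{equation}
The main theorem can be read off from this formula.

\begin{theorem}[{\citealp[Theorem 5.4]{GBR}}]\label{main}
A curve $(\psi,\A_0,\A)$ solves the Euler-Lagrange equations of \eqref{L} if and
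only if the variables \eqref{advected} and \eqref{Eulerian}, together with
$E=-\dot\A+\dA\A_0$ and the curvature $B$ of $\A$, satisfy the Euler-Yang-Mills
equations \eqref{EYM}.
\end{theorem}
\textbf{Proof.} We have seen that \eqref{transport} and \eqref{homogeneous} hold
along every curve. For a variation with fixed endpoints, $\Theta$ vanishes at
$t=0$ and $t=t_1$, so $\dot\Theta$ integrates to zero. Apart from vanishing at
these two times, $w,\xi,\A',\A_0'$ are arbitrary and independent at $\ep=0$.
Indeed, by \S\ref{automorphisms}, any values $w,\xi,\alpha,\alpha_0$ are
realized by the variation
\[
\big(\exp(\ep W_t)\circ\psi_t,\ \A_0+\ep\alpha_0,\ \A+\ep\alpha\big),
\qquad\text{where } [W]=w,\quad \A(W)=\xi .
\]
Hence the action is stationary if and only if their four coefficients in
\eqref{variation} vanish. These four conditions are \eqref{momentum},
\eqref{charge}, \eqref{Ampere}, and \eqref{Gauss}.$\qquad\blacksquare$

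\medskip
By \eqref{qdot}, the charge equation \eqref{charge} is simply $\dot q=0$. In
particular, for $G=S^1$, a charge to mass ratio $Q/\rho$ that is initially a
constant keeps that value. When $\dim M=3$, the system \eqref{EYM} is then the
Euler-Maxwell system for the vector fields $E^\sharp$ and $(\star B)^\sharp$.

\subsection{The incompressible case}

Take $\rho_0=1$ and $e=0$, and allow only automorphisms for which $\eta$
preserves $\mu$.

\begin{theorem}[{\citealp[Theorem 5.6]{GBR}}]
Under this constraint, a curve solves the Euler-Lagrange equations of \eqref{L}
if and only if \eqref{EYM} holds with $\rho=1$ and $\dv v=0$, for some function
$p$.
\end{theorem}
\textbf{Proof.} The only change in the preceding proof is that $w$ now ranges
over the divergence free vector fields. By the Hodge decomposition, a vector
field is $L^2$-orthogonal to all of these if and only if it is a
gradient.$\qquad\blacksquare$

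\section{Hamiltonian formulation}

A point of $T^*(\Aut(P)\times\Conn(P))$ is a triple $(\mathbf M_\psi,\A,Y)$,
where $\mathbf M_\psi$ is an invariant one-form along $\psi$ and $Y\in\Omega^1$.
Using the \textbf{Kaluza-Klein metric} $K_\A:=\pi^*g+\gamma(\A\,\cdot,\A\,\cdot)$,
write $\mathbf M_\psi=\rho_0K_\A(V,\cdot)$, with $V$ an invariant vector field
along $\psi$. The Hamiltonian of \citet{GBR} is
\[
H=\frac12\int_M\rho_0K_\A(V,V)\,\mu
+\int_M\rho_0\,e\Big(\frac{\rho_0}{J\eta},s_0\Big)\mu
+\frac12\langle Y,Y\rangle+\frac12\langle B,B\rangle .
\]
Keep the definitions \eqref{advected}, and now put
\[
U:=V\circ\psi^{-1},\qquad v:=[U],\qquad Q:=\rho\,\A(U),\qquad E:=-Y .
\]
Thus $U$ is determined by the Eulerian momentum
$J(\eta^{-1})\,\mathbf M_\psi\circ\psi^{-1}=\rho K_\A(U,\cdot)$. In the following
version of \citet[Theorem 6.3]{GBR}, the two kinematic relations are made
explicit.

\begin{theorem}
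A curve $(\mathbf M_\psi,\A,Y)$ solves Hamilton's equations for $H$ if and only
if $\dot\psi=U\circ\psi$, $\dot\A=-E$, and all of \eqref{EYM} except
\eqref{Gauss} holds with $\A_0=0$. Along solutions, $\cdA E+Q$ is independent of
time. Hence \eqref{Gauss} holds at all times if it holds initially.
\end{theorem}
\textbf{Proof.} Hamilton's equations express stationarity of the time integral
of $\int_M\mathbf M_\psi(\dot\psi)\mu+\langle Y,\dot\A\rangle-H$, with the
endpoints of $(\psi,\A)$ fixed. Completing squares, this expression equals
\[
L|_{\A_0=0}-\frac12\int_M\rho_0K_\A(V-\dot\psi,V-\dot\psi)\,\mu
-\frac12\langle Y-\dot\A,Y-\dot\A\rangle .
\]
Varying the momenta gives $V=\dot\psi$ and $Y=\dot\A$. Once these hold, the two
squares have zero first variation in every direction. What remains is
stationarity for $L|_{\A_0=0}$, so the first claim follows from
\eqref{variation} with $\A_0=\A_0'=0$.

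For the second claim, fix a time-independent $f\in\Omega^0$ and consider the
gauge transformations $\varphi_\ep(z)=z\exp(\ep f(z))$. The variation
$(\varphi_\ep^{-1}\circ\psi,\varphi_\ep^*\A)$ leaves $\eta$ and $q$ unchanged
and acts on $E$ and $B$ by $\Ad_{\exp(-\ep f)}$, so $L'=0$. At $\ep=0$ it has
$w=0$ and $\xi=-f$, and Cartan's formula with the structure equation gives
$\A'=\dd f-[f,\A]=\dA f$. By \eqref{variation} and \eqref{Theta}, the quantity
$\Theta=-\langle Q+\cdA E,f\rangle$ is constant along solutions. Since $f$ is
arbitrary, the claim follows.$\qquad\blacksquare$

\medskip
The non-canonical Poisson brackets of \citet[\S6]{GBR} are obtained by reducing
this canonical system. We have nothing to add to that step.

\section{The circulation theorem}

Lemma \ref{particles} also applies when $\ep$ labels the points of a material
loop. This gives the Kelvin-Noether law of \citet[\S7]{GBR}.

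\begin{theorem}
Let $(\psi,\A_0,\A)$ be a solution as in Theorem \ref{main}, let $c_0$ be a loop
in $P$, and put $c_t:=\psi_t\circ c_0$ and $T:=\partial e/\partial s$. Then
\[
\frac d{dt}\left[\oint_{\pi\circ c_t}v^\flat
+\oint_{c_t}\frac1\rho\,\gamma\big(Q,\A(\cdot)\big)\right]
=\oint_{\pi\circ c_t}T\,\dd s .
\]
\end{theorem}
\textbf{Proof.} Take $c(t,\ep)=c_t(\ep)$, with potentials independent of $\ep$.
The expression in brackets is $\oint\theta\,d\ep$. By \eqref{momentum} and
$\dot q=0$, Lemma \ref{particles} becomes
$\dot\theta=\ell'-\rho^{-1}\dd p(x')$. Integrate around the loop and use
$-\rho^{-1}\dd p=T\,\dd s-\dd(e+p/\rho)$.$\qquad\blacksquare$

\end{document}
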